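\documentclass{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[T1]{fontenc}

\newcommand{\AT}{AT}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Holomorphic multipliers and Alon-Tarsi number]{Holomorphic multipliers and Alon-Tarsi number of graphs of bounded chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon and Tarsi proved in 1992 that a bipartite graph of maximum degree $\Delta$ has Alon-Tarsi number at most $\lceil\Delta/2\rceil+1$, which is optimal for regular graphs.
For $r$-colorable graphs, Bradshaw and Zeng obtained in 2024 the bound $(1-\frac1{4r+1})\Delta+2$.
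We show that the bipartite bound is asymptotically correct for every fixed $r$: the Alon-Tarsi number of an $r$-colorable graph is at most $(\frac12+o(1))\Delta$.
This determines the parameter asymptotically for all regular graphs of bounded chromatic number.
The proof multiplies the graph polynomial by holomorphic functions, constructed from a point of the torus at which the polynomial has maximum modulus.
\end{abstract}

\section{Introduction}
Alon and Tarsi \cite{AT} bounded the choice number of a graph by finding a monomial with small exponents in its graph polynomial.
The best bound available in this way is the Alon-Tarsi number $\AT(G)$.
By a result of Schauz \cite{Schauz}, it also bounds the on-line choice number.
The Alon-Tarsi number always exceeds half of the average degree.
In the polynomial of a bipartite graph no terms cancel, and so a bipartite graph of maximum degree $\Delta$ has $\AT(G)\le\lceil\Delta/2\rceil+1$ \cite{AT}.
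In the presence of odd cycles the coefficients are signed sums, and it is hard to show that any balanced monomial survives.
In a complete graph none does, and $\AT(G)=\Delta+1$.

Zhu \cite{Zhu} controlled these cancellations for planar graphs, proving that $\AT(G)\le5$.
Kozik and Podkanowicz \cite{KP} reproved his theorem by multiplying the graph polynomial by a polynomial read off a Schnyder wood, so that one term of the product cannot be cancelled.
They proposed a search for other multipliers and for other graph classes to which the idea applies.
We take up this proposal for the most direct generalization of bipartite graphs, namely graphs of bounded chromatic number.
To our knowledge, the best published bound for them is the following.

\begin{thm}[Bradshaw and Zeng \cite{BZ}]
If $r\ge2$ and $G$ is an $r$-colorable graph of maximum degree at most $\Delta$, then $\AT(G)\le(1-\frac1{4r+1})\Delta+2$.
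\end{thm}

Their proof uses induced bipartite subgraphs, and the saving vanishes as $r$ grows.
In a different direction, Deng and Zhu \cite{DZ} recently proved a theorem which implies that every graph has a forest whose edges can be deleted to reach the bound $\lceil\Delta/2\rceil+1$.
Complete graphs show that restoring these edges may double the Alon-Tarsi number.
Our main result gives the optimal leading constant for every $r$, with no edges deleted.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property.
If $G$ is an $r$-colorable graph of maximum degree at most $\Delta$, where $\Delta\ge3$, then its graph polynomial contains a monomial in which the exponent of every vertex $v$ is at most
\[
 \frac{d(v)}2+C\Delta\sqrt{\frac{r^3}{\log\log\Delta}}.
\]
In particular, if $r$ is fixed, or more generally if $r=o((\log\log\Delta)^{1/3})$, then
\[
 \AT(G)\le\Big(\frac12+o(1)\Big)\Delta,
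\]
and equality holds when $G$ is $\Delta$-regular.
\end{thm}

The error term does not depend on the number of vertices, and nothing is assumed about the structure of $G$ besides its chromatic number.

In Section \ref{sec:prelim} we extend the multiplier method from polynomials to holomorphic functions and try it on $3$-colorable graphs.
In Section \ref{sec:max} we study a point of the torus at which the graph polynomial has maximum modulus.
In Section \ref{sec:proof} we perturb this point, construct the multipliers, and prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Alon-Tarsi method}
Throughout, $G=(V,E)$ is a finite simple graph with all degrees at most $\Delta$, where $\Delta\ge1$.
We write $N(v)$ for the neighborhood of $v$, $d(v)$ for its degree, and $E(K)$ for the set of edges with both ends in $K\subseteq V$.
Logarithms are natural, and $O(\cdot)$ hides only absolute constants.

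The \emph{graph polynomial} of $G$ is
\[
 f=\prod_{uv\in E}(x_u-x_v),
\]
where the ends of each edge are ordered arbitrarily.
A polynomial or a power series \emph{contains} a monomial if the coefficient of that monomial is nonzero.

\begin{defn}
The \emph{Alon-Tarsi number} $\AT(G)$ is the least $k$ such that $f$ contains a monomial with all exponents smaller than $k$.
\end{defn}

Since $f$ is homogeneous of degree $|E|$, we have $\AT(G)\ge|E|/|V|+1$.
This gives the lower bound for regular graphs in Theorem \ref{thm:main}.

If $fQ$ contains a monomial, then $f$ contains one of its divisors.
This is the observation used in \cite{KP} for a polynomial $Q$.
It is equally true when $Q$ is a power series.

\subsection{Extension to holomorphic multipliers}
Let $\TT$ be the unit circle in $\mathbb C$, with length measure $|dx|$.
For $|z|<1$, the Poisson measure is the probability measure on $\TT$ given by
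\[
 dP_z(x)=\frac{1-|z|^2}{|x-z|^2}\,\frac{|dx|}{2\pi}.
\]
We use two classical facts, see \cite[Chapters 11 and 17]{Rudin}.
First,
\begin{equation}\label{eq:poisson}
 \int\log|x-q|\,dP_z(x)=\log|1-\bar qz|\qquad\text{whenever }|q|\le1.
\end{equation}
Second, if $b$ is an integrable function on $\TT$ that is bounded from below, then there is a bounded holomorphic function $Q$ on the unit disc such that $|Q|=e^{-b}$ almost everywhere on $\TT$ and $\log|Q(z)|=-\int b\,dP_z$ for $|z|<1$.
It is called an \emph{outer function}.

For $z\in\mathbb C^V$, $K\subseteq V$ and $x\in\mathbb C^K$, let $(x_K,z)$ be the point obtained from $z$ by replacing $z_v$ with $x_v$ for every $v\in K$.

\begin{defn}
Let $0<\eta\le1$, and let $z\in\mathbb C^V$ satisfy $f(z)\ne0$ and $|z_v|=e^{-\eta}$ for all $v$.
A \emph{majorant at $z$} is a family $(b_v)_{v\in V}$ of integrable functions on $\TT$, each bounded from below, such that
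\[
 \log\Big|\frac{f(x_K,z)}{f(z)}\Big|\le\sum_{v\in K}b_v(x_v)
\]
for every $K\subseteq V$ and almost every $x\in\TT^K$.
The \emph{cost} of $b_v$ is $\eta^{-1}\int b_v\,dP_{z_v}$.
\end{defn}

Costs will play the role of in-degrees.
To show this, we need a standard lemma on polymer models, due in general form to Koteck\'y and Preiss \cite{KoPr} and to Dobrushin \cite{Dobrushin}.
We include the usual inductive proof.

\begin{lem}\label{lem:polymer}
Let $w$ assign complex numbers to the subsets of $V$, with $w(\emptyset)=1$.
Suppose that, for every $K$, the value $w(K)$ is the product of the values of $w$ on the components of $G[K]$, and that $|w(K)|\le(20\Delta^2)^{-|K|}$.
Then $\sum_{K\subseteq V}w(K)\ne0$.
\end{lem}
\begin{proof}
Put $Z(U)=\sum_{K\subseteq U}w(K)$.
We show by induction on $|U|$ that $|Z(U)|\ge\frac{\Delta}{\Delta+1}|Z(U-v)|>0$ for all $v\in U$.
We have
\[
 Z(U)=Z(U-v)+\sum_{S}w(S)\,Z(U\setminus N[S]),
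\]
where $S$ runs over the connected sets with $v\in S\subseteq U$, and $N[S]$ is the closed neighborhood of $S$.
By induction,
\[
 |Z(U\setminus N[S])|\le(1+1/\Delta)^{(\Delta+1)|S|}|Z(U-v)|\le4^{|S|}|Z(U-v)|.
\]
Each $S$ of size $s$ is the vertex set of a walk of length $2s-2$ starting at $v$, so there are at most $\Delta^{2s-2}$ such sets.
It remains to note that $\sum_{s\ge1}\Delta^{2s-2}(5\Delta^2)^{-s}=1/(4\Delta^2)\le1/(\Delta+1)$.
\end{proof}

\begin{lem}\label{lem:criterion}
Suppose that there is a majorant at $z$ in which each $b_v$ has cost at most $c_v$, where $c_v\ge0$.
Then $f$ contains a monomial in which the exponent of every vertex $v$ is at most
\[
 c_v+\eta^{-1}\log(40\Delta^2/\eta).
\]
\end{lem}
\begin{proof}
Let $k_v$ be the integer part of the displayed number.
Let $Q_v$ be the outer function with $|Q_v|=e^{-b_v}$ on $\TT$, and put $F=f\prod_vQ_v(x_v)$.
Then $F(z)\ne0$, because $|Q_v(z_v)|\ge e^{-\eta c_v}$.

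Let $\mathcal R_v$ be the operator that keeps those terms of a power series whose degree in $x_v$ exceeds $k_v$.
For a bounded holomorphic function $h$ of the variable $x_v$, Cauchy's formula gives
\[
 (\mathcal R_vh)(z_v)=\frac1{2\pi i}\int_\TT h(x)\Big(\frac{z_v}x\Big)^{k_v+1}\frac{dx}{x-z_v}.
\]
The function $F$ is a finite sum of products of such functions, so we may apply this formula in several variables at once.
Thus
\[
 w(K)=(-1)^{|K|}\,\frac{\big(\prod_{v\in K}\mathcal R_v\,F\big)(z)}{F(z)}
\]
is the integral over $x\in\TT^K$ of $F(x_K,z)/F(z)$ against a product of kernels, one for each $v\in K$.
No edge meets two components of $G[K]$.
Hence the integrand factors over these components, and so does $w(K)$.

By the definition of a majorant, $|F(x_K,z)/F(z)|\le\prod_{v\in K}e^{\eta c_v}$ almost everywhere.
Also $|x_v-z_v|\ge1-e^{-\eta}\ge\eta/2$.
Therefore
\[
 |w(K)|\le\prod_{v\in K}\frac2\eta\,e^{\eta(c_v-k_v-1)}\le(20\Delta^2)^{-|K|}.
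\]
By Lemma \ref{lem:polymer},
\[
 \Big(\prod_{v\in V}(1-\mathcal R_v)\,F\Big)(z)=F(z)\sum_{K\subseteq V}w(K)\ne0.
\]
So $F$ contains a monomial whose degree in each $x_v$ is at most $k_v$, and $f$ contains a divisor of it.
\end{proof}

\subsection{Cross-ratios}
When one end of an edge moves from $p$ to $x$ and the other from $q$ to $y$, the interaction between the two moves is measured by
\[
 M(p,x;q,y)=\log\left|\frac{(x-y)(p-q)}{(x-q)(p-y)}\right|.
\]
Indeed, comparing the factors edge by edge, we see that
\begin{equation}\label{eq:expand}
 \log\Big|\frac{f(x_K,z)}{f(z)}\Big|
 =\sum_{v\in K}\sum_{u\in N(v)}\log\Big|\frac{x_v-z_u}{z_v-z_u}\Big|
 +\sum_{uv\in E(K)}M(z_u,x_u;z_v,x_v).
\end{equation}
The quantity $M$ is symmetric in the two moves and invariant under M\"obius transformations.
It is also additive in each move: $M(p,x;q,y)=M(p,p';q,y)+M(p',x;q,y)$.
We use these identities only at generic points, where all terms are finite.

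For $\lambda>0$ define the nonnegative function
\[
 A_\lambda(p,q;x)=\frac12\log\Big(1+\lambda^2\frac{|x-p|^2}{|x-q|^2}\Big).
\]
The identity $(x-y)(p-q)=(x-q)(p-y)+(x-p)(y-q)$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:split}
 M(p,x;q,y)\le A_\lambda(p,q;x)+A_{1/\lambda}(q,p;y).
\end{equation}
The parameter $\lambda$ decides how the interaction is shared between the ends of the edge.

The part of $\TT$ within distance $t$ from any point has length $O(t)$.
Consequently,
\begin{equation}\label{eq:tail}
 \int_{|x-p|>t}\frac{|dx|}{|x-p|^2}=O(1/t).
\end{equation}

\begin{lem}\label{lem:integral}
For distinct $p,q\in\mathbb C$ and $\lambda>0$ we have
\[
 \int_\TT A_\lambda(p,q;x)\frac{|dx|}{|x-p|^2}=O\Big(\frac\lambda{|p-q|}\Big).
\]
\end{lem}
\begin{proof}
Let $\ell=|p-q|$, and let $m(t)$ be the measure of the set $\{x\in\TT:|x-p|>t|x-q|\}$ with respect to $|x-p|^{-2}|dx|$.
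If $t\le2$, then $|x-p|>t\ell/3$ on this set.
If $t>2$, then $|x-p|\ge2\ell/3$ and $|x-q|<2\ell/t$ on it.
In both cases $m(t)=O(1/(t\ell))$.
The integral equals
\[
 \int_0^\infty\frac{\lambda^2t}{1+\lambda^2t^2}\,m(t)\,dt=O(\lambda/\ell).\qedhere
\]
\end{proof}

\subsubsection{Warm-up example}
Placing the color classes at roots of unity already gives a good bound for three colors.
The corresponding constant in \cite{BZ} is $12/13$, while $1/\sqrt3<0.578$.

\begin{prop}
If $G$ is $3$-colorable and $\Delta\ge3$, then $\AT(G)\le\Delta/\sqrt3+O(\sqrt{\Delta\log\Delta})$.
\end{prop}
\begin{proof}
Let $\rho=e^{-\eta}$, and put $z_v=\rho e^{2\pi ic/3}$ for the vertices $v$ of color $c$.
By \eqref{eq:expand}, and by \eqref{eq:split} with $\lambda=1$, the functions
\[
 b_v(x)=\sum_{u\in N(v)}\frac12\log\frac{|x-z_u|^2+|x-z_v|^2}{3\rho^2}
\]
form a majorant at $z$.
For an edge $uv$, write $z_u+z_v=\rho\xi$, where $\xi\in\TT$ makes an angle $\pi/3$ with $z_v$.
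On $\TT$ the numerator above equals $|\sqrt\alpha-\sqrt\beta\,\bar\xi x|^2$, where $\alpha>\beta$ are determined by $\alpha+\beta=2+2\rho^2$ and $\alpha\beta=\rho^2$.
In particular, $\beta=2-\sqrt3+O(\eta)$.
By harmonicity, the integral of one summand against $P_{z_v}$ is
\[
 \frac12\log\frac{\alpha+\beta\rho^2-\rho^2}{3\rho^2}
 =\frac12\log\Big(1+\frac{(1-\rho^2)(2-\beta)}{3\rho^2}\Big)=\frac\eta{\sqrt3}+O(\eta^2).
\]
Apply Lemma \ref{lem:criterion} with $\eta=\sqrt{(\log\Delta)/\Delta}$.
\end{proof}

To reach the constant $1/2$, we choose a point $z$ adapted to the whole graph.

\section{Maximum of the graph polynomial on the torus}\label{sec:max}
Fix a point $\theta\in\TT^V$ at which $|f|$ attains its maximum over $\TT^V$.
The maximum is positive, so $\theta_u\ne\theta_v$ for every edge $uv$.
Let
\[
 D_v(x)=\sum_{u\in N(v)}\log\Big|\frac{\theta_v-\theta_u}{x-\theta_u}\Big|
\]
be the loss in $\log|f|$ caused by moving the single vertex $v$ to $x\in\TT$.
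By maximality, $D_v\ge0$.
More generally, \eqref{eq:expand} shows that, for every $K\subseteq V$ and every $x\in\TT^K$ at which the terms are finite,
\begin{equation}\label{eq:opt}
 \sum_{uv\in E(K)}M(\theta_u,x_u;\theta_v,x_v)\le\sum_{v\in K}D_v(x_v).
\end{equation}
The first item below is the source of the term $d(v)/2$ in Theorem \ref{thm:main}.

\begin{prop}\label{prop:basic}
For every vertex $v$ and every $y>0$ the following hold.
\begin{enumerate}
\item $\int D_v\,dP_{e^{-y}\theta_v}\le d(v)\,y/2$.
\item $\sum_{u\in N(v)}\log(1+y^2/|\theta_u-\theta_v|^2)\le\Delta y$.
\item $\int_\TT D_v(x)\,|x-\theta_v|^{-2}|dx|\le\pi\Delta/2$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $|1-e^{-y}\bar\theta_u\theta_v|^2=e^{-y}(|\theta_u-\theta_v|^2+4\sinh^2(y/2))$.
So \eqref{eq:poisson} gives
\[
 0\le\int D_v\,dP_{e^{-y}\theta_v}
 =\frac{d(v)\,y}2-\frac12\sum_{u\in N(v)}\log\Big(1+\frac{4\sinh^2(y/2)}{|\theta_u-\theta_v|^2}\Big).
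\]
This implies (1) and (2).
For (3), divide (1) by $y$ and let $y\to0$, using Fatou's lemma.
\end{proof}

The next proposition is the heart of the proof.
It says that, when the chromatic number is bounded, adjacent vertices of $\theta$ are rarely close, in a spectral sense.

\begin{prop}\label{prop:spectral}
If $G$ is $r$-colorable, then there are positive numbers $(a_v)_{v\in V}$ such that, for every vertex $v$,
\[
 \sum_{u\in N(v)}\frac{a_u}{|\theta_u-\theta_v|}\le9r\Delta\,a_v.
\]
\end{prop}
\begin{proof}
We show that all positive vectors $a$ satisfy
\begin{equation}\label{eq:form}
 \sum_{uv\in E}\frac{a_ua_v}{|\theta_u-\theta_v|}\le\frac{2r\Delta}{\log(8/5)}\sum_{v\in V}a_v^2.
\end{equation}
Since $4/\log(8/5)<9$, the nonnegative symmetric matrix with entries $1/|\theta_u-\theta_v|$ on the edges then has spectral radius at most $9r\Delta$.
Its Perron vectors on the components of $G$ give the required numbers.

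After a rotation, we may assume that no $\theta_v$ equals $1$.
Identify $\TT\setminus\{1\}$ with $\mathbb R$ by the M\"obius map $X\mapsto(X-i)/(X+i)$, and let $X_v$ correspond to $\theta_v$.
Put $h_v=a_v\sqrt{(1+X_v^2)/2}$.
A direct computation shows that
\begin{equation}\label{eq:chart}
 \frac{a_ua_v}{|\theta_u-\theta_v|}=\frac{h_uh_v}{|X_u-X_v|}
 \qquad\text{and}\qquad
 \frac{a_v^2\,|dx|}{|x-\theta_v|^2}=\frac{h_v^2\,dX}{(X-X_v)^2}.
\end{equation}

Fix an ordered pair $(U,W)$ of distinct color classes.
Given $(s,t)\in\mathbb R^2$ with $t\ne0$, put $X=s/t$.
Form a random set $K\subseteq U\cup W$ by including each vertex $v$ independently with probability
\[
 \varphi_v=\exp\Big(-\frac{(s-tX_v)^2}{2h_v^2}\Big).
\]
Move every $u\in K\cap U$ to $X$, and move every $v\in K\cap W$ to $2X_v-X$.
We take the expectation of \eqref{eq:opt} and integrate it with respect to $ds\,dt$.

Consider the right-hand side first.
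We have $ds\,dt=|t|\,dt\,dX$ and
\[
 \int_{\mathbb R}\varphi_v\,|t|\,dt=\frac{2h_v^2}{(X-X_v)^2},
\]
where $X$ is kept fixed.
The resulting measure is invariant under the reflection $X\mapsto2X_v-X$.
By \eqref{eq:chart} and Proposition \ref{prop:basic}(3), each vertex $v\in U\cup W$ therefore contributes at most $\pi\Delta a_v^2$.

On the left-hand side, every edge has the form $uv$ with $u\in U$ and $v\in W$.
For such an edge, substitute $\alpha=(s-tX_u)/h_u$ and $\beta=(s-tX_v)/h_v$.
Then $ds\,dt=h_uh_v|X_u-X_v|^{-1}d\alpha\,d\beta$, and
\[
 M(X_u,X;X_v,2X_v-X)=\log\Big|\frac{2(X_u-X_v)}{X_u+X-2X_v}\Big|
 =\log\Big|\frac{2(h_v\beta-h_u\alpha)}{2h_v\beta-h_u\alpha}\Big|.
\]
The weight $\varphi_u\varphi_v$ is $2\pi$ times the standard Gaussian density of $(\alpha,\beta)$.
For a centered Gaussian variable $Y$ of variance $\sigma^2$, the expectation of $\log|Y|$ is $\log\sigma$ plus an absolute constant.
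Hence the integral converges absolutely, and the edge contributes
\[
 \frac{h_uh_v}{|X_u-X_v|}\cdot\pi\log\frac{4(h_u^2+h_v^2)}{h_u^2+4h_v^2}.
\]
The logarithm is always nonnegative, and it is at least $\log(8/5)$ when $h_u\ge h_v$.
We conclude that
\[
 \log(8/5)\sum_{\substack{uv\in E,\ u\in U,\ v\in W\\ h_u\ge h_v}}\frac{a_ua_v}{|\theta_u-\theta_v|}
 \le\Delta\sum_{v\in U\cup W}a_v^2.
\]
Now sum over all ordered pairs $(U,W)$.
Every edge is counted at least once and every vertex fewer than $2r$ times, which proves \eqref{eq:form}.
\end{proof}

\section{Multipliers for graphs of bounded chromatic number}\label{sec:proof}
The point $e^{-\eta}\theta$ is a natural candidate for $z$, but some of its vertices may have many neighbors at distance about $\eta$ or less, and this makes their cost too high.
We therefore displace every vertex, on a randomly chosen scale, into a set reserved for its color.
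Moves that are long compared with this scale are still controlled by \eqref{eq:opt}.
Everything else is paid for by \eqref{eq:split}, with the weights from Proposition \ref{prop:spectral}.

\subsection{Choice of the point}
Let $G$ be $r$-colorable with $r\ge2$, and let $\kappa\ge2$.
Put
\[
 T=\lceil\exp(3r\kappa^2)\rceil,\qquad\eta=4^{-T},\qquad\rho=e^{-\eta},\qquad H=\sum_{\sqrt T<j\le T}\frac1j .
\]
We assume until Subsection \ref{sec:end} that $\Delta\ge\eta^{-5}$.
Note that
\[
 H\ge\tfrac13\log T\ge r\kappa^2,\qquad T\ge r,\qquad T\ge\kappa^3,\qquad 2^{\sqrt T}\ge2\pi T^3.
\]

Take the numbers $a_v$ from Proposition \ref{prop:spectral}.
For adjacent $v$ and $u$, let $\omega_{vu}$ be the point of the interval $[1/T,T]$ nearest to $a_u/a_v$, so that $\omega_{vu}\omega_{uv}=1$.
Let $\delta_{uv}=|\theta_u-\theta_v|+\eta$.
By Proposition \ref{prop:basic}(2), at most $2\Delta y$ neighbors $u$ of $v$ satisfy $|\theta_u-\theta_v|\le y$.
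Hence
\[
 \sum_{u\in N(v)}\frac1{\delta_{uv}}\le\int_0^\infty\frac{\min(2\Delta y,\Delta)}{(y+\eta)^2}\,dy\le4T\Delta.
\]
Since $\omega_{vu}\le a_u/a_v+1/T$, it follows that
\begin{equation}\label{eq:mass}
 \sum_{u\in N(v)}\frac{\omega_{vu}}{\delta_{uv}}\le9r\Delta+4\Delta=O(r\Delta).
\end{equation}

Let $n_0=\lceil1/(T^3\eta)\rceil$.
To the color $c\in\{0,\dots,r-1\}$ we assign the set
\[
 I_c=\big\{e^{i\phi}:\ n_0\phi\in[2\pi c/r,\ 2\pi c/r+\pi/r]+2\pi\mathbb Z\big\}.
\]
The distance between any two of these sets is at least $2/(rn_0)\ge T^2\eta$.
Each of them is periodic, with period at most $2\pi T^3\eta$, and occupies a $1/(2r)$ fraction of each period.

A \emph{state} of a vertex $v$ of color $c$ is a pair $(j,\zeta_v)$, where $j$ is an integer with $\sqrt T<j\le T$, and $\zeta_v$ is a point of $I_c$ at angular distance at most $2^j\eta$ from $\theta_v$.
Given the states, we put
\[
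 z_v=\rho\zeta_v,\qquad Y_v=2^j\eta,\qquad L_v=\kappa^2Y_v.
\]
For every choice of states and every edge $uv$,
\begin{equation}\label{eq:sep}
 |z_v-\theta_v|\le2Y_v,\qquad|z_v-\theta_u|\ge\eta/2,\qquad|z_v-z_u|\ge T^2\eta/2.
\end{equation}
In particular $f(z)\ne0$.
All error terms in the cost of $b_v$ will be expressed through the quantities
\[
 g_{vu}=\omega_{vu}\left(\frac1{\delta_{uv}}+\frac1{|\theta_v-z_u|}
 +\sum_{q\in\{z_u,\theta_u\}}\frac{1+\kappa^2\,\one[\,|z_v-q|\le T^2L_v\,]}{|z_v-q|}\right).
\]

\begin{prop}\label{prop:states}
The states can be chosen so that $\sum_{u\in N(v)}g_{vu}=O(r\Delta)$ for every vertex $v$.
\end{prop}
\begin{proof}
Choose the states independently.
For a vertex $v$, pick $j$ with probability $1/(jH)$, and then pick $\zeta_v$ uniformly from the allowed set.
Since $2^j\eta$ exceeds the period of $I_c$, the density of $\zeta_v$ for a given $j$ is at most $2r/(2^j\eta)$.

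We claim that, for every fixed $\xi\in\TT$,
\begin{equation}\label{eq:expect}
 \EE\,\frac{1+\kappa^2\,\one[\,|\zeta_v-\xi|\le2T^2L_v\,]}{|\zeta_v-\xi|+\eta}=O(1/\ell),
 \qquad\text{where }\ell=|\theta_v-\xi|+\eta.
\end{equation}
For a value of $j$ with $2^j\eta\ge\ell/4$, integration over an arc of length $2^{j+1}\eta$ bounds the conditional expectation by $O(\kappa^2rj/(2^j\eta))$.
The factor $j$ cancels against the probability $1/(jH)$, and we are left with a geometric series.
So these values of $j$ contribute $O(\kappa^2r/(H\ell))=O(1/\ell)$.
For the other values of $j$, the denominator is at least $3\ell/4$, and the indicator can be nonzero only if $\ell/T^3\le2^j\eta<\ell/4$.
This condition holds for $O(\log T)$ values of $j$, whose total probability is $O(\log T/(\sqrt T H))=O(\kappa^{-2})$.
This proves \eqref{eq:expect}.

For an edge $uv$, we have $|\zeta_v-\theta_u|+\eta=O(|z_v-\theta_u|)$ and $|\zeta_v-\zeta_u|+\eta=O(|z_v-z_u|)$.
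Apply \eqref{eq:expect} to each term of $g_{vu}$ that depends on the states.
For the term with $q=z_u$ we apply it twice, first to $v$ with $\xi=\zeta_u$ and then to $u$ with $\xi=\theta_v$.
We obtain $\EE\,g_{vu}=O(\omega_{vu}/\delta_{uv})$.
By \eqref{eq:mass}, the sum $S_v=\sum_{u\in N(v)}g_{vu}$ satisfies $\EE S_v\le C_1r\Delta$ for an absolute constant $C_1$.

Call a state of $v$ \emph{good} if the expectation of $S_v$, given that state, is at most $2C_1r\Delta$.
By Markov's inequality, the state of $v$ is good with probability at least $1/2$.
Now sample all states afresh and independently, each conditioned on being good.
The new law of each state is at most twice the old one.
Therefore, given the state of $v$, the variable $S_v$ is a sum of at most $\Delta$ independent terms with total expectation at most $4C_1r\Delta$.
By \eqref{eq:sep}, each term lies in $[0,\eta^{-2}]$.
Hoeffding's inequality \cite{Hoeffding} gives
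\[
 \mathbb P\big(S_v>4C_1r\Delta+\Delta\big)\le\exp(-2\Delta\eta^4)\le\exp(-2\Delta^{1/5}).
\]
This event depends only on the states of $v$ and its neighbors, so it is mutually independent of all but at most $\Delta^2$ of the other such events.
As $\Delta\ge4^{5T}$, we have $e(\Delta^2+1)\exp(-2\Delta^{1/5})\le1$.
By the Lov\'asz Local Lemma \cite{AS}, with positive probability none of these events occurs.
\end{proof}

\subsection{Constructed majorant}
Fix states as in Proposition \ref{prop:states}.
We say that $x\in\TT$ is a \emph{long move} of $v$ if $|x-z_v|>L_v$, and a \emph{short move} otherwise.
Let $\one_v$ be the indicator of the long moves of $v$.
Put $y_v(x)=\theta_v$ for long moves and $y_v(x)=x$ for short ones.
For $u\in N(v)$, writing $\omega=\omega_{vu}$, define the nonnegative function
\[
 R_{vu}(x)=A_{\omega/\kappa}(z_v,z_u;x)+\one_v(x)A_{\omega/\kappa}(\theta_v,z_u;x)
 +\sum_{q\in\{z_u,\theta_u\}}A_{\kappa\omega}\big(z_v,q;y_v(x)\big).
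\]
Finally, let
\begin{equation}\label{eq:b}
 b_v(x)=\sum_{u\in N(v)}\log\Big|\frac{x-z_u}{z_v-z_u}\Big|+\one_v(x)D_v(x)+\sum_{u\in N(v)}R_{vu}(x).
\end{equation}

\begin{prop}\label{prop:majorant}
The family $(b_v)$ is a majorant at $z$.
\end{prop}
\begin{proof}
The functions $b_v$ have only logarithmic singularities, so they are integrable.
They are bounded from below, because $|x-z_u|\ge\eta/2$ and the last two parts of \eqref{eq:b} are nonnegative.

Fix $K\subseteq V$ and a generic $x\in\TT^K$.
Let $K'$ be the set of those $v\in K$ for which $x_v$ is a long move, and write $y_v$ for $y_v(x_v)$.
For $uv\in E(K)$, the additivity of $M$ gives
\[
 M(z_u,x_u;z_v,x_v)=M(z_u,x_u;z_v,y_v)+M(z_u,y_u;y_v,x_v)+M(y_u,x_u;y_v,x_v).
\]
By \eqref{eq:split} and $\omega_{uv}\omega_{vu}=1$, the first term on the right is at most
\[
 A_{\omega_{uv}/\kappa}(z_u,z_v;x_u)+A_{\kappa\omega_{vu}}(z_v,z_u;y_v).
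\]
The second term vanishes unless $v\in K'$.
In that case $y_v=\theta_v$, and the term is at most
\[
 A_{\kappa\omega_{uv}}(z_u,\theta_v;y_u)+A_{\omega_{vu}/\kappa}(\theta_v,z_u;x_v).
\]
So the first two terms together are at most $R_{uv}(x_u)+R_{vu}(x_v)$.

The third term vanishes unless $uv\in E(K')$, in which case it equals $M(\theta_u,x_u;\theta_v,x_v)$.
By \eqref{eq:opt} applied to $K'$, the sum of the third terms over all edges is at most $\sum_{v\in K'}D_v(x_v)$.
Substituting these bounds into \eqref{eq:expand} completes the proof.
\end{proof}

\begin{prop}\label{prop:cost}
The cost of $b_v$ is at most $d(v)/2+O(r\Delta/\kappa)$.
\end{prop}
\begin{proof}
We integrate the three parts of \eqref{eq:b} against $P_{z_v}$.
We use repeatedly that $dP_{z_v}\le\eta\,|x-z_v|^{-2}|dx|$.

\smallskip
\noindent\textbf{The first part.}
We have $|1-\bar z_uz_v|^2=|z_u-z_v|^2+(1-\rho^2)^2$.
By \eqref{eq:poisson}, \eqref{eq:sep} and $\omega_{vu}\ge1/T$, the summand for $u$ has integral
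\[
 \frac12\log\Big(1+\frac{(1-\rho^2)^2}{|z_u-z_v|^2}\Big)\le\frac{2\eta^2}{|z_u-z_v|^2}
 \le\frac{4\eta}T\cdot\frac{\omega_{vu}}{|z_u-z_v|}\le\frac{4\eta}\kappa\,g_{vu}.
\]

\smallskip
\noindent\textbf{The second part.}
Since $|z_v-\rho\theta_v|\le Y_v$, every long move $x$ satisfies $|x-\rho\theta_v|\le(1+\kappa^{-2})|x-z_v|$.
So on the long moves, $P_{z_v}$ is at most $(1+\kappa^{-2})^2P_{\rho\theta_v}$.
As $D_v\ge0$, Proposition \ref{prop:basic}(1) gives
\[
 \int\one_vD_v\,dP_{z_v}\le\eta\,\frac{d(v)}2+O(\eta\Delta/\kappa^2).
\]

\smallskip
\noindent\textbf{The third part.}
Fix $u\in N(v)$ and write $\omega=\omega_{vu}$.
Long moves satisfy $|x-\theta_v|\le2|x-z_v|$.
Hence, by Lemma \ref{lem:integral}, the first two terms of $R_{vu}$ have total integral
\[
 O\Big(\frac{\eta\omega}{\kappa|z_v-z_u|}+\frac{\eta\omega}{\kappa|\theta_v-z_u|}\Big)=O(\eta g_{vu}/\kappa).
\]
It remains to treat the terms $A_{\kappa\omega}(z_v,q;y_v(x))$ for $q\in\{z_u,\theta_u\}$.

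Consider first the short moves, where $y_v(x)=x$.
If $|z_v-q|\le T^2L_v$, then Lemma \ref{lem:integral} bounds the integral by $O(\eta\kappa\omega/|z_v-q|)$.
This is $O(\eta g_{vu}/\kappa)$, thanks to the factor $\kappa^2$ in the definition of $g_{vu}$.
If $|z_v-q|>T^2L_v$, then $|x-q|\ge|z_v-q|/2$, so the integrand is at most $2\kappa^2\omega^2|x-z_v|^2/|z_v-q|^2$.
The short moves form a set of length $O(L_v)$.
Using $\omega\le T$ and $T\ge\kappa^3$, we bound the integral by
\[
 O\Big(\frac{\eta\kappa^2\omega^2L_v}{|z_v-q|^2}\Big)=O\Big(\frac{\eta\kappa^2\omega}{T|z_v-q|}\Big)=O(\eta g_{vu}/\kappa).
\]

On the long moves the integrand is the constant $A_{\kappa\omega}(z_v,q;\theta_v)$.
By \eqref{eq:tail}, these moves have $P_{z_v}$-measure $O(\eta/(\kappa^2Y_v))$.
We use $|\theta_v-z_v|\le2Y_v$ and $\frac12\log(1+t^2)\le t$.
For $q=z_u$, the constant is at most $2\kappa\omega Y_v/|\theta_v-z_u|$, and its contribution is $O(\eta g_{vu}/\kappa)$.
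For $q=\theta_u$, put $\ell=|\theta_u-\theta_v|$.
The constant is at most
\[
 \frac12\log\Big(1+\frac{4\kappa^2\omega^2Y_v^2}{\ell^2}\Big)
 \le\frac{2\kappa\omega Y_v}{\sqrt{\ell^2+\eta^2}}+\frac12\log\Big(1+\frac{\eta^2}{\ell^2}\Big).
\]
The first summand contributes $O(\eta\omega/(\kappa\delta_{uv}))=O(\eta g_{vu}/\kappa)$.
By Proposition \ref{prop:basic}(2), the second summands add up to at most $\eta\Delta/2$ over all $u\in N(v)$.
Since $\eta\le Y_v$, together they contribute $O(\eta\Delta/\kappa^2)$.

\smallskip
Adding the three parts and dividing by $\eta$, we see that the cost of $b_v$ is at most
\[
 \frac{d(v)}2+O\bigg(\frac1\kappa\Big(\Delta+\sum_{u\in N(v)}g_{vu}\Big)\bigg).
\]
Proposition \ref{prop:states} completes the proof.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:end}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $r\ge2$, since otherwise $G$ has no edges.
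Put
\[
 \kappa=\sqrt{\frac{\log\log\Delta}{4r}},\qquad\text{so that}\qquad\frac{r\Delta}\kappa=2\Delta\sqrt{\frac{r^3}{\log\log\Delta}}.
\]
If $\kappa<2$, then every monomial of $f$ satisfies the required bound with $C=1$.

Otherwise $\log\log\Delta\ge32$ and $T=\lceil(\log\Delta)^{3/4}\rceil$.
Hence $\Delta\ge4^{5T}=\eta^{-5}$, and the construction of this section applies.
By Propositions \ref{prop:majorant} and \ref{prop:cost} and Lemma \ref{lem:criterion}, $f$ contains a monomial in which the exponent of every vertex $v$ is at most
\[
 \frac{d(v)}2+O(r\Delta/\kappa)+\eta^{-1}\log(40\Delta^2/\eta).
\]
The last term is at most $\Delta^{1/5}\log(40\Delta^3)=O(\Delta/\kappa)$.
This proves the first assertion.
The assertions about $\AT(G)$ follow from it and from the inequality $\AT(G)\ge|E|/|V|+1$.
\end{proof}

\section{Final thoughts}
For a graph of bounded chromatic number and large maximum degree, the cancellations caused by odd cycles raise the Alon-Tarsi number by only $o(\Delta)$ above the bipartite bound.
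The coloring enters the proof twice.
In Proposition \ref{prop:spectral} it lets a whole color class move to one point, and in Section \ref{sec:proof} it keeps adjacent vertices apart.
It plays no role in choosing $\theta$, where the polynomial itself determines the positions of the vertices.

Our bound is meaningful only for very large $\Delta$, and it is stated in terms of the maximum degree.
In particular, it does not recover the theorem of Zhu.
We have not been able to replace $\Delta$ by the maximum average degree $\operatorname{mad}(G)$, and we believe that the error term is far from optimal.
It is natural to ask whether every graph satisfies
\[
 \AT(G)\le\Big\lceil\frac{\operatorname{mad}(G)+\chi(G)}2\Big\rceil .
\]
Equality holds for complete graphs and, by \cite{AT}, for bipartite graphs.
For planar graphs this inequality, combined with the Four Color Theorem, would give $\AT(G)\le5$.
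It would also be interesting to know whether the bound $(\frac12+o(1))\Delta$ remains true when only the clique number is bounded.

\end{document}
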